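\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{setting*}{Setting (S)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
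\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Counting generalized integral points]{Counting generalized integral points on abelian varieties: an asymptotic formula with optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 11D45, 11G10, 14K15, 03C64}
\keywords{integral point, geometric Lang--Vojta conjecture, abelian variety, Betti form, o-minimality}

\begin{abstract}
Let $A$ be an abelian variety over the function field of a compact Riemann surface $B$, of Mordell--Weil rank $r\geq1$ modulo the trace, and let $D\subset A$ be an ample effective divisor. For an open set $U\subset B$ we count, modulo the trace, the sections which meet $D$ above at most $s$ points of $U$. If $\partial U$ is rectifiable and avoids the points of bad reduction, their number is $c(U)s^{r/2}+O(s^{(r-1)/2})$. The constant $c(U)$ is explicit, the error term is optimal for every $r$, and nothing more is assumed on $A$ or $D$. This sharpens the upper bounds of Phung and Dolce. One ingredient is an optimal discrepancy bound for the intersection points of $D$ with any section not contained in it.
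\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a compact Riemann surface and $K=\C(B)$. For a pair $(X,D)$ of log general type over $K$, the geometric Lang--Vojta conjecture predicts that, outside a proper closed subset, the height of a section is bounded linearly by the number of points of $B$ above which it meets $D$. When $X$ is an abelian variety and $B$ is fixed, this was proved by Hindry--Silverman \cite{HS} for elliptic curves, by Buium \cite{Buium} when the trace is zero, by Noguchi--Winkelmann \cite{NW} in the constant case, by Dolce \cite{Dolce} when $D$ contains no translate of a nonzero abelian subvariety, and by Gao \cite{Gao} in general.

Building on Parshin \cite{Parshin}, Phung \cite{Phung} showed that the number of sections can be controlled even if the intersections are counted only above a suitable open part of $B$. The aim of this paper is to determine the number of these \emph{generalized integral points} with the best possible error term.

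\subsection{Growth of generalized integral points}

\begin{setting*}
Let $A$ be an abelian variety of dimension $n$ over $K$ and $f\colon\cA\to B$ a proper flat model, which is an abelian scheme outside a finite set $T\subset B$. Let $D\subset A$ be a reduced effective ample divisor, with closure $\cD\subset\cA$. Let $\Tr\subset A(K)$ be the image of $\Tr_{K/\C}(A)(\C)$. The group $\Gamma=A(K)/\Tr$ is finitely generated by the Lang--N\'eron theorem, and $r$ denotes its rank. We fix a canonical height $\hh$ attached to a symmetric ample line bundle.
\end{setting*}

Write $\sigma_P$ for the section induced by $P\in A(K)$. For a nonempty open set $U\subset B$, put
\[
\nu_U(P,D)=\#\{b\in U:\sigma_P(b)\in\cD\},\qquad
N_U(s)=\#\big(\{P\in A(K):\nu_U(P,D)\leq s\}\bmod\Tr\big).
\]

\begin{theorem}[Phung, Dolce]\label{t:known}
Assume that $D_{\bar K}$ contains no translate of a nonzero abelian subvariety. Let $U$ be the complement of a nonempty finite union of disjoint closed discs which cover $T$ and separate its points. Then
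$N_U(s)\ll(s+1)^{2n\rank\pi_1(U)}$ by \cite[Theorem A]{Phung}, and more precisely $N_U(s)\ll(s+1)^{r/2}$ by \cite[\S1.3]{Dolce}.
\end{theorem}

Let $\omega_D$ be the Betti form of $D$ (Section \ref{s:betti}). The \emph{partial canonical height}
\[
\hh_{D,U}(P)=\int_{U\setminus T}\sigma_P^*\omega_D,
\]
introduced by Xie--Yuan \cite{XY}, is a positive definite quadratic form on $\Gamma\otimes\R$. Let $\mathrm{Reg}_U$ be its Gram determinant on $\Gamma/\Gamma_{\rm tors}$, and let $\mathsf v_r$ be the volume of the unit ball of $\R^r$. We call a nonempty open set $U$ \emph{admissible} if $\partial U$ is disjoint from $T$ and is contained in finitely many rectifiable curves. Examples are $B$ itself, the complement of disjoint closed discs centered at the points of $T$, and every small disc in $B\setminus T$.

\begin{theoremletter}\label{t:A}
In Setting (S), suppose that $r\geq1$ and $A(K)\not\subset D$. For every admissible $U$, there is $c(U)>0$ such that
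\begin{equation}\label{e:main}
N_U(s)=c(U)\,s^{r/2}+O\big(s^{(r-1)/2}\big)\qquad(s\geq1).
\end{equation}
The constant is given by \eqref{e:constant}. If every $K$-simple factor of $A$ has positive rank modulo its trace, then
\[
c(U)=\frac{\#\Gamma_{\rm tors}\cdot\mathsf v_r}{\sqrt{\mathrm{Reg}_U}}.
\]
\end{theoremletter}

The excluded cases are trivial: $N_U$ is bounded if $r=0$, and is zero if $A(K)\subset D$. For no value of $r$ can $O$ be replaced by $o$ in \eqref{e:main} (Section \ref{s:optimal}). Arbitrary open sets are treated in Corollary \ref{c:open}.

Besides Theorem \ref{t:known}, the closest earlier result is \cite[Proposition 1.11]{Gao}. It gives $\nu_U(P,D)\sim\hh_{D,U}(P)$ along Zariski-generic sequences of growing height when $\partial U$ has measure zero, and it allows constant parameters in $D$. The leading term of \eqref{e:main} is thus the one to be expected from Gao's work. The main novelty here lies in the error terms of Theorems \ref{t:A} and \ref{t:B}. Our proofs do not use \cite{Dolce} or \cite{Gao}.

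\subsection{Intersection numbers above open sets}
For a Borel set $V\subset B$ and $P\notin D$, let
\[
\mu_V(P,D)=\sum_{b\in V\setminus T}\ord_b\sigma_P^*\cD,\qquad \|P\|=(1+\hh(P))^{1/2}.
\]
The next estimate has no exceptional set and holds uniformly in the divisor. Bounded sets of divisors are defined in Section \ref{s:bounded}; a single divisor is an example.

\begin{theoremletter}\label{t:B}
Let $\sF$ be a bounded set of reduced effective divisors on $A$. Uniformly for $E\in\sF$, with closure $\cE$, and for $P\in A(K)\setminus E$:
\begin{enumerate}[\rm(i)]
\item $\mu_U(P,E)=\hh_{E,U}(P)+O(\|P\|)$ for each fixed admissible $U$;
\item $\ord_b\sigma_P^*\cE=O(1)$, uniformly in $b\in B\setminus T$.
\end{enumerate}
\end{theoremletter}

The error in (i) is also optimal. When $A$ is an elliptic curve, $E$ is the origin and $P$ runs over the multiples of one point, the problem is to count rational values of the Betti map. This was done by Corvaja--Demeio--Masser--Zannier \cite{CDMZ}, who already used definability to handle the singular fibers.

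To pass from Theorem \ref{t:B} to Theorem \ref{t:A} we must compare $\mu_U$ with $\nu_U$, that is, count the tangencies of $\sigma_P$ with $\cD$. Their number can be as large as a constant times $\hh(P)$. We show that almost all of them come from multiple components of bounded degree of the divisors $D\cap(P+H)$, where $H$ is an abelian subvariety (Section \ref{s:tan}). For $P$ outside a hypersurface of $\Gamma\otimes\R$, the contribution of these components is controlled by greatest common divisors of affine forms in $P$. A lattice point estimate then finishes the proof (Section \ref{s:count}).

\subsection{A local form of the geometric Lang--Vojta inequality}

\begin{corollary}\label{c:LV}
Let $U\subset B$ be any nonempty open set and $\sF$ a bounded set of reduced ample divisors. Then $\hh(P)\ll\nu_U(P,E)+1$ for all $E\in\sF$ and $P\in A(K)\setminus E$.
\end{corollary}

\begin{proof}
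We may shrink $U$ to an admissible disc. The forms $\hh_{E,U}$ are finite in number and positive definite (Section \ref{s:betti}). Hence Theorem \ref{t:B} gives $\hh(P)\ll\hh_{E,U}(P)\ll\nu_U(P,E)+\|P\|$, and the claim follows.
\end{proof}

For one divisor, this inequality is proved in \cite{Dolce} under the hypotheses of Theorem \ref{t:known}, and in \cite{Gao} for $U$ of full measure (see Proposition 1.4 there and the comments after it).

\section{Further consequences and remarks}

\subsection{Arbitrary open sets}

\begin{corollary}\label{c:open}
Under the hypotheses of Theorem \ref{t:A}, one has $N_U(s)\asymp s^{r/2}$ as $s\to\infty$ for every nonempty open $U\subset B$. If $\partial U$ has measure zero, then $N_U(s)\sim c(U)s^{r/2}$.
\end{corollary}

\begin{proof}
If $U_1\subset U\subset U_2$, then $N_{U_2}\leq N_U\leq N_{U_1}$. For the first claim, take a small disc and $B$. For the second, take admissible finite unions of discs with $U_2\setminus U_1$ of small area. Since $\sigma_P^*\omega_E$ is integrable, \eqref{e:constant} shows that $c(U_1)$ and $c(U_2)$ tend to $c(U)$.
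\end{proof}

The open set may also move with the point. Fix a Riemannian metric on $B$ and $\rho>0$. Every disc of radius $\rho$ contains one of finitely many fixed discs. By Corollary \ref{c:LV}, the points $P$ such that $\nu_V(P,D)\leq s$ for \emph{some} disc $V$ of radius $\rho$ therefore form $O((s+1)^{r/2})$ classes modulo the trace. This extends the variant with moving discs in \cite{Phung}.

\subsection{Optimality of the error terms}\label{s:optimal}
Let $B=\C/\Z[i]$, let $A=B_K$ and let $E$ be the origin. If $P$ is the multiplication by $2m$ and $U=(0,1/2)^2$, then $\mu_U(P,E)=(m-1)^2$ and $\hh_{E,U}(P)=m^2$. So Theorem \ref{t:B}(i) is sharp.

Now let $U=B$ be an elliptic curve without complex multiplication, $A=B^r_K$ and $D=\bigcup_i\{x_i=0\}$. Then $\Gamma=\Z^r$, $\hh_{D,B}(m)=|m|^2$ and $c(B)=\mathsf v_r$. Let $r\geq2$. Every class $m$ has a representative with $\nu_B\leq|m|^2$. If $m_1=m_2$, we can take the first two coordinates of the representative to be equal, and then $\nu_B\leq|m|^2-m_1^2$. Hence
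\[
N_B(s)\geq\#\{m:|m|^2\leq s\}+\#\{m:m_1=m_2,\ |m|^2-m_1^2\leq s<|m|^2\}.
\]
The first term is $\mathsf v_rs^{r/2}+O(s^{r/2-2/3})$, by \eqref{e:vdc} applied to plane slices. The second is asymptotic to $(1-2^{-1/2})\mathsf v_{r-1}s^{(r-1)/2}$. So \eqref{e:main} is sharp for $r\geq2$. For $r=1$ it is sharp because $N_U(s)$ is an integer.

\section{Preliminaries for Theorems \ref{t:A} and \ref{t:B}}

\subsection{Bounded families}\label{s:bounded}
Changing the model above $T$ changes $\nu_U$ by at most $\#T$, which affects none of our statements. So we assume that $\cA$ is projective and fix an embedding $\cA\subset\mathbb P^N_\C$. Put $B^\circ=B\setminus T$ and $\cA^\circ=f^{-1}(B^\circ)$. For a closed subset $Y\subset A_{\bar K}$, the letter $\cY$ denotes the closure of its image in $\cA$. A set $\sF$ of reduced effective divisors $E\subset A$ is \emph{bounded} if $\deg\cE$ is bounded. The $\cE$ then belong to an algebraic family with constructible parameter space.

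For $Y$ irreducible, let $\langle Y\rangle$ be the smallest abelian subvariety having a translate which contains $Y$.

\begin{lemma}\label{l:bounded}
If $\deg\cY$ is bounded, then $\langle Y\rangle$ lies in a finite set, and $Y$ contains a point of bounded degree over $K$ and of bounded height.
\end{lemma}

\begin{proof}
The degree of $Y$ is bounded. So is that of $\langle Y\rangle$, which is the sum of $n$ copies of $Y-Y$. There are only finitely many abelian subvarieties of bounded degree. For the last claim, cut $\cY$ by general hyperplanes down to a horizontal curve.
\end{proof}

We use several times the following standard fact in characteristic zero.
\begin{enumerate}[(St)]
\item[(St)] An invariant vector field which is tangent to an irreducible subvariety of an abelian variety at its generic point lies in the Lie algebra of its stabilizer.
\end{enumerate}

\subsection{Betti coordinates}\label{s:betti}
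\emph{Definable} means definable in the o-minimal structure $\R_{\rm an,exp}$, which admits analytic cell decomposition \cite{vdD,vdDM}. Cover $B^\circ$ by finitely many \emph{charts} $\Delta$, each identified by a rational function $t$ with an open disc or half-disc. Around each point of $T$ we use the four half-discs $\pm\operatorname{Re}t>0$ and $\pm\operatorname{Im}t>0$. On a chart, a basis of periods gives real isomorphisms $\Omega(t)\colon\R^{2n}\to\Lie\cA_t$, holomorphic in $t$, and a covering map
\[
\Phi\colon\Delta\times\R^{2n}\to\cA|_\Delta,\qquad\Phi(t,u)=\exp(\Omega(t)u).
\]
Each $P\in A(K)$ has real analytic \emph{Betti coordinates} $\beta_P\colon\Delta\to\R^{2n}$, with $\sigma_P(t)=\Phi(t,\beta_P(t))$.

\begin{lemma}\label{l:definable}
The map $\Phi$ is definable on $\Delta\times[-a,a]^{2n}$ for every $a$. Each $\beta_P$ is definable and bounded.
\end{lemma}

\begin{proof}
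By Peterzil--Starchenko \cite{PS}, the uniformization of the universal polarized abelian variety with level structure is definable on a fundamental set. Pull it back to $\Delta$ and decompose $\Delta$ into cells. On each cell the first claim holds for some continuous basis of periods, and this basis differs from $\Omega$ by a constant matrix. It follows that the fractional part of $\beta_P$ is definable. It is therefore continuous on each of finitely many cells covering $\Delta$, and on each of them the integer part is constant.
\end{proof}

Fix $P_1,\dots,P_r\in A(K)$ giving a basis of $\Gamma/\Gamma_{\rm tors}$, and put $\beta_p=\sum p_i\beta_{P_i}$ for $p\in\R^r$. Points which are torsion modulo the trace have constant Betti coordinates. So for every $P\in A(K)$,
\begin{equation}\label{e:beta}
\beta_P=\beta_p+\eta,\qquad p\in\Z^r,\quad\eta\in\R^{2n},\quad1+|p|\asymp\|P\|.
\end{equation}
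Thus all the $\beta_P$ belong to one definable family. Their oscillation on $\Delta$ is $O(\|P\|)$, and they are $O(\|P\|)$-Lipschitz on each compact subset of $\Delta$. Oscillations are measured in the sup norm.

The \emph{Betti form} $\omega_E$ of a divisor $E$ is the $2$-form on $\cA^\circ$ such that $\Phi^*\omega_E$ is the constant alternating form in $u$ which represents $c_1(\cE_t)$. Only finitely many forms occur when $E$ lies in a bounded set.

By the area formula and uniform finiteness, $\int|\gamma^*(du_i\wedge du_j)|$ is bounded when $\gamma$ runs over a definable family of maps from plane sets to a fixed bounded subset of $\R^{2n}$. In particular $\beta_p^*\omega_E$ is integrable. Hence $\hh_{E,V}$ is a well-defined quadratic form on $\Gamma\otimes\R=\R^r$ for every Borel set $V$. The following fact is due to Xie--Yuan \cite{XY}. We include a short proof, which ends with Parshin's divisibility argument.

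\begin{lemma}
If $E$ is ample and $U$ is nonempty and open, then $\hh_{E,U}$ is positive definite.
\end{lemma}

\begin{proof}
Write $t=x+iy$ and $w=\Omega\,\partial_x\beta_p$. As $\Omega$ and $\Omega\beta_p$ are holomorphic, $\Omega\,\partial_y\beta_p=iw$. So the density of $\beta_p^*\omega_E$ is $\omega_E(w,iw)$, which is positive unless $d\beta_p=0$.

Suppose that $\hh_{E,U}(p)=0$ with $p\neq0$. Then $\beta_p$ is constant on a disc, hence on the universal cover of $B^\circ$. Its monodromy class in $H^1(\pi_1(B^\circ),\Z^{2n})\otimes\R$ is therefore zero. So the monodromy homomorphism $\Z^r\to H^1(\pi_1(B^\circ),\Z^{2n})$ kills some $p'\neq0$. The point $P'=\sum p'_iP_i$ then has a single-valued logarithm $v$ on $B^\circ$. For each $m$, the section $\exp(v/m)$ is a component of degree one of the finite cover $[m]^{-1}P'$, so it lies in $A(K)$. Thus $P'$ is infinitely divisible in $\Gamma$, a contradiction.
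\end{proof}

\section{Proof of Theorem \ref{t:B}}

Fix a chart $\Delta$, and write $\operatorname{err}(V)=\mu_V(P,E)-\hh_{E,V}(P)$. All constants are uniform in $E\in\sF$ and $P\in A(K)\setminus E$. The idea is to close up $\sigma_P(V)$ into a cycle by adding few pieces of bounded complexity.

\begin{lemma}\label{l:polygon}
Let $G\subset\Delta$ be a compact polygonal region, possibly disconnected, with $\sigma_P(\partial G)\cap\cE=\varnothing$. Suppose that $\partial G$ is cut into $k$ segments, on each of which $\osc\beta_P\leq1$. Then $\operatorname{err}(G)=O(k)$.
\end{lemma}

\begin{proof}
We work in the convex set $\Delta\times\R^{2n}$, on which $\Z^{2n}$ acts by translation. For a vertex $t$, put $a(t)=(t,\beta_P(t))$ and $m(t)=\lfloor\beta_P(t)\rfloor\in\Z^{2n}$. Choose $o\in\Delta\times[0,1]^{2n}$. To an oriented segment $[t,t']$ of $\partial G$ attach the following loop $\ell$. It goes straight from $o+m(t)$ to $a(t)$, follows the graph of $\beta_P$ to $a(t')$, goes straight to $o+m(t')$, and returns to $o+m(t)$ by at most $2n$ unit steps parallel to the axes. Since $\Phi^{-1}(\cE)$ has real codimension two, all these loops avoid it for general $o$.

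The sum of the loops $\Phi(\ell)$ is $\sigma_P(\partial G)$. Indeed, the straight connecting paths cancel in pairs. The unit steps project to $2n$ fixed loops, and they cancel because $\sum(m(t')-m(t))=0$. Let $\gamma_\ell$ be the cone over $\ell$ with apex $o+m(t)$. Then $\sigma_P(G)-\sum\Phi(\gamma_\ell)$ is a $2$-cycle in $\cA|_\Delta$. As $\cA|_\Delta$ retracts onto a fiber, the intersection number of this cycle with $\cE$ equals the integral of $\omega_E$ over it. Therefore
\[
\operatorname{err}(G)=\sum_\ell\Big(\Phi(\gamma_\ell)\cdot\cE-\int_{\gamma_\ell}\Phi^*\omega_E\Big).
\]
After translation by $-m(t)$, the cones lie in $\Delta\times[-1,2]^{2n}$. By \eqref{e:beta} they belong to one definable family of piecewise smooth maps. So the integrals are bounded, by the area formula.

A small general translation of a cone does not change its intersection number, and makes it meet $\Phi^{-1}(\cE)$ transversally at finitely many smooth points. These finite sets belong to a definable family by Lemma \ref{l:definable}, so their cardinality is bounded. Each of the $k$ terms is thus $O(1)$.
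\end{proof}

\begin{lemma}\label{l:local}
\begin{enumerate}[\rm(a)]
\item If $V$ lies between a compact convex quadrilateral $G\subset\Delta$ and its interior, then $\operatorname{err}(V)=O(1+\osc_G\beta_P)$.
\item Let $V$ be a Borel subset of a fixed compact subset of $\Delta$. If $\partial V$ is covered by $k\geq1$ discs of radius $1/\|P\|$, then $\operatorname{err}(V)=O(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By o-minimality, any segment in $\Delta$ splits into a bounded number of intervals on which all coordinates of $\beta_P$ are monotone. Thus $\partial G$ can be cut into $O(1+\osc_G\beta_P)$ segments as in Lemma \ref{l:polygon}. Apply that lemma to slightly larger and slightly smaller homothetic copies of $G$ whose boundaries avoid the finite set $\sigma_P^{-1}(\cE)$, and pass to the limit.

(b) Take a square grid of mesh $\lambda/\|P\|$ whose lines avoid $\sigma_P^{-1}(\cE)$. If the constant $\lambda$ is small, each square meeting $\overline V$ lies in $\Delta$ and has $\osc\beta_P\leq1$. On such a square the partial height is $O(1)$ by the Lipschitz bound, and so $\mu=O(1)$ by (a). Only $O(k)$ squares meet $\partial V$, and they contribute $O(k)$. The remaining squares which meet $V$ are contained in $V$, and their union has $O(k)$ boundary edges. Lemma \ref{l:polygon} applies to this union.
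\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
For (ii), apply Lemma \ref{l:local}(a) to squares shrinking to $b$.

For (i), choose a small closed coordinate square in $U$ centered at each point of $T\cap U$. Its diagonals cut it into four triangles. After truncation near the center, these become quadrilaterals contained in charts. Lemma \ref{l:local}(a) gives the error $O(\|P\|)$ independently of the truncation, and so the same bound holds for the punctured square. The rest of $U$ is relatively compact in $B^\circ$. Partition it into finitely many Borel sets, each relatively compact in a chart and with boundary contained in finitely many rectifiable curves. Lemma \ref{l:local}(b) applies to each of them with $k=O(\|P\|)$.
\end{proof}

\section{Tangencies of sections with divisors}\label{s:tan}

In this section we assume that $\End(A_{\bar K})=\End(A)$. Then all abelian subvarieties of the powers of $A$ are defined over $K$. For an abelian subvariety $H\subset A$, the subspace $V_H=\Omega(t)^{-1}(\Lie H_t)$ of $\R^{2n}$ does not depend on $t\in\Delta$. Let $\sF$ be the set of all reduced divisors $E$ with $\deg\cE$ at most a given bound. For $E\in\sF$ and $P\in A(K)\setminus E$, put
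\[
\Tan(P,E)=\{b\in B^\circ:\ord_b\sigma_P^*\cE\geq2\}.
\]
A \emph{multiple pair} for $(P,E)$ is a pair $(H,Y)$, where $H$ is an abelian subvariety and $Y$ is a geometric component of multiplicity at least $2$ of the divisor $E\cap(P+H)$ on $P+H$. As $E$ is reduced, $H\neq A$.

\begin{proposition}\label{p:tan}
There is $d>0$ such that for every $\varepsilon>0$ the following holds uniformly in $E$ and $P$. The set $\Tan(P,E)$ is covered by $O(\|P\|^\varepsilon)$ points and $O(\|P\|^\varepsilon)$ sets $\sigma_P^{-1}(\cY)$, where $(H,Y)$ is a multiple pair with $\deg\cY\leq d$.
\end{proposition}

For multiples of a section of an elliptic scheme, tangencies were studied in \cite{CDMZ,UU}. We follow the Pila--Zannier strategy, which combines point counting with functional transcendence.

\subsection{Point counting and Ax--Schanuel}
Call a \emph{Nash piece} a connected real analytic submanifold of $\R^m$ contained in a semialgebraic set of the same dimension. Locally it is the graph of analytic algebraic functions.

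\begin{lemma}\label{l:PW}
Given a definable family and $\varepsilon>0$, the integer points of norm at most $R$ in any fiber are covered by $O(R^\varepsilon)$ Nash pieces contained in that fiber $(R\geq1)$.
\end{lemma}

\begin{proof}
Pila's version \cite[Theorem 3.6]{Pila} of the Pila--Wilkie theorem gives such a covering by \emph{blocks} taken from finitely many definable families. Each block is contained in a semialgebraic set of its own dimension. Decompose these families into analytic cells. The cells of top dimension in a block are Nash pieces. The other cells form definable families of smaller fiber dimension. We conclude by induction on that dimension, using $\varepsilon/2$ twice.
\end{proof}

Let $F$ be the field generated over $K$ by the entries of $\Omega$, in a $K$-basis of $\Lie A$. The next statement is deduced from a theorem of Bakker--Tsimerman in Appendix \ref{s:AS}.

\begin{proposition}\label{p:AS}
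Let $M$ be a connected complex manifold of dimension $k$ and $z\colon M\to\Lie\cA|_\Delta$ a holomorphic map which is generically an immersion. Suppose that its projection $t\colon M\to\Delta$ is nonconstant, and view $F$ as a field of functions on $M$. Then there is an abelian subvariety $G\subset A$ such that:
\begin{enumerate}[\rm(i)]
\item $z\in\Omega\eta+\Lie G$ for a constant $\eta\in\R^{2n}$, and the image of $\exp z$ in $A/G$ is algebraic over $K$;
\item $\trdeg_FF(z,\exp z)\geq\dim G+k-1$.
\end{enumerate}
\end{proposition}

\subsection{Algebraic arcs of tangencies}

\begin{lemma}\label{l:arc}
Let $\xi\colon[0,1]\to\R^{2n}$ be analytic and algebraic with $\xi(0)=0$, and let $t\colon[0,1]\to\Delta$ be analytic and nonconstant. Suppose that for each $\tau$ the local section $\sigma_P+\exp(\Omega\xi(\tau))$ meets $\cE$ with multiplicity at least $2$ at a point $x(\tau)$ above $t(\tau)$. Then there is a multiple pair $(H,Y)$ for $(P,E)$ with $x(\tau)\in\cY$ for all $\tau$.
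\end{lemma}

\begin{proof}
Let $H$ be the smallest abelian subvariety such that $V_H$ contains $\xi([0,1])$. Since $\sigma_P^{-1}(\cE)$ is finite, $H\neq0$. Extend $\xi$, $t$ and $x$ holomorphically near $\tau=0$. We work in an algebraic closure of the field of meromorphic germs in $\tau$, which contains $K$ through $t(\tau)$. There $x$ is a point of $E\cap(P+H)$, so it lies on a geometric component $Y$ of this divisor.

Let $F'$ be the algebraic closure of $F(\tau)$. The vectors $z=\Omega(t(\tau))\xi(\tau)$ and $w=\Omega(t(\tau))\xi'(\tau)$ have coordinates in $F'$. Apply Proposition \ref{p:AS} to $z$. By (i), $\xi$ is constant modulo $V_G$ for real $\tau$, so $H\subset G$. As $x=P+\exp z$ and $\trdeg_FF'\leq1$, (ii) gives
\[
\trdeg_{F'}F'(x)\geq\dim H-1=\dim Y.
\]
Thus $x$ is a generic point of $Y$ over $F'$.

Let $\varphi$ be a local equation of $\cE$, and put $\psi(t,\tau)=\varphi\big(\sigma_P(t)+\exp(\Omega(t)\xi(\tau))\big)$. Both $\psi$ and $\partial_t\psi$ vanish on the curve $t=t(\tau)$. Hence so does $\partial_\tau\psi$, which means that $d\varphi_x(w)=0$.

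Suppose that $Y$ has multiplicity one. Since $w\in\Lie H$, the invariant vector field $w$ is then tangent to $Y$ at $x$. It is defined over $F'$, so (St) gives $w\in\Lie H_1$, where $H_1\subsetneq H$ is the connected stabilizer of $Y$. For real $\tau$ this says that $\xi'(\tau)\in V_{H_1}$. Then $\xi([0,1])\subset V_{H_1}$, contradicting the choice of $H$. So $(H,Y)$ is a multiple pair. The relation $x(\tau)\in\cY$ extends to $[0,1]$ by analytic continuation.
\end{proof}

\subsection{Bounding the degree of multiple components}
The next lemma is in the spirit of the weak Zilber--Pink statements which are deduced from Ax's theorem (cf.\ \cite{Kirby}).

\begin{lemma}\label{l:degree}
There is $d>0$, independent of $P$ and $E$, such that for every multiple pair $(H,Y)$ there is a multiple pair $(H',Y')$ with $Y\subset Y'$ and $\deg\cY'\leq d$.
\end{lemma}

\begin{proof}
\emph{Step 1: a definable family.} Fix one chart $\Delta$ and the value of $k=\dim H$. Consider the parameters $\theta=(E,\alpha,p,\eta)$, where $E\in\sF$, $p\in\R^r$, $\eta\in\R^{2n}$, and $\alpha\in\End(A)\otimes\R$ has rank $2k$ on $\R^{2n}$. The image $\fh_\theta$ of $\alpha$ on $\Lie\cA^\circ$ is an algebraic subbundle of rank $k$. Using Zariski tangent spaces, put
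\begin{align*}
Z_\theta&=\{x\in\cE\cap\cA^\circ:\fh_{\theta,f(x)}\subset T_x\cE\},\\
M_\theta&=\{(t,u)\in\Delta\times(-1,2)^{2n}:u-\beta_p(t)-\eta\in\alpha\R^{2n}\}.
\end{align*}
The set $Z_\theta$ is Zariski closed in $\cA^\circ$. Through $z=\Omega(t)u$, the set $M_\theta$ is a complex submanifold of $\Lie\cA|_\Delta$ of dimension $k+1$. Let $M'_\theta$ be the set of points of $M_\theta\cap\Phi^{-1}(Z_\theta)$ near which this analytic set is a manifold of complex dimension $k$ on which $t$ is a submersion. The sets $Z_\theta$ and $M'_\theta$ form definable families.

Decompose the total space of the $M'_\theta$ into finitely many analytic cells $\Sigma$, each lying over a cell $S$ of the parameter space. A fiberwise closed definable set is closed over each part of a suitable finite partition of the base \cite[Chapter 6, \S2]{vdD}. So we may assume that the family $(Z_\theta)$ is closed in $S\times\cA^\circ$. Keep only the cells whose fibers $\Sigma_\theta$ have real dimension $2k$. Then $\Sigma\simeq S\times(0,1)^{2k}$ analytically over $S$, and $\Sigma_\theta$ is a connected open subset of $M'_\theta$. The Zariski closure $W_\theta\subset\cA$ of $\Phi(\Sigma_\theta)$ is irreducible and dominates $B$.

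Every multiple pair occurs in this way. Indeed, take $\alpha\in\End(A)$ with image $H$, and $p,\eta$ as in \eqref{e:beta}. We have $\cY\cap\cA^\circ\subset Z_\theta$, since $Y$ is a multiple component. After a change of $\eta$ by an integer vector, $\Phi$ maps an open subset of $M'_\theta$ onto a neighborhood of a general point in $\cY$. Hence $\cY=W_\theta$ for one of our cells, with $\fh_\theta=\Lie H$. From now on we fix this cell.

\emph{Step 2: general parameters.} For each $j$, consider the dimension of the space of forms of degree $j$ restricted to $\Phi(\Sigma_{\theta'})$, for $\theta'\in S$. It is detected by evaluation determinants which are analytic in $\theta'$, so it is maximal on a dense open subset of $S$. By Baire's theorem there is a dense subset $S'\subset S$ on which the Hilbert function of $W_{\theta'}$ is constant. Let $m+1$ and $d$ be the corresponding dimension and degree. They depend only on the cell.

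Let $\theta'\in S'$, with components $p'$ and $\eta'$, and put $v_i=\Omega\beta_{P_i}$. Apply Proposition \ref{p:AS} to $A^{r+1}$ and the map $(z,v_1,\dots,v_r)$ on $\Sigma_{\theta'}$. We obtain $G\subset A\times A^r$. Let $G_2$ be its projection to $A^r$, and $G_1\subset A$ the identity component of the kernel. Our map lies in a translate of $\Lie G$ defined over $F$, and satisfies $z-\sum p'_iv_i-\Omega\eta'\in\fh_{\theta'}$. These conditions define an affine space over $F$ of dimension at most $\dim G_2+\dim(\fh_{\theta'}\cap\Lie G_1)$. Also $\trdeg_KK(\exp z)=m$ and $\exp v_i\in A(K)$. Thus (ii) gives
\[
m+\dim G_2+\dim(\fh_{\theta'}\cap\Lie G_1)\geq\dim G_1+\dim G_2+k-1,
\]
that is, $\dim(\fh_{\theta'}+\Lie G_1)\leq m+1$.

By (i), each geometric component $X$ of the generic fiber of $W_{\theta'}$ lies in a coset of $G_1$. These components are conjugate, so $H_1=\langle X\rangle\subset G_1$ does not depend on $X$. It lies in a finite set by Lemma \ref{l:bounded}, and
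\begin{equation}\label{e:dim}
\dim(\fh_{\theta'}+\Lie H_1)\leq m+1.
\end{equation}
Moreover, the image of $W_{\theta'}\cap\cA^\circ$ in the abelian scheme extending $A/H_1$ is a curve. Its degree in a fixed projective model is bounded, since $\deg W_{\theta'}=d$.

\emph{Step 3: specialization.} Choose $\theta_j\in S'$ tending to $\theta$. After passing to a subsequence, $H_1$ is constant, and both the $W_{\theta_j}$ and the closures of their image curves converge in Chow varieties. The limit of the $W_{\theta_j}$ contains $\Phi(\Sigma_\theta)$, hence $\cY$. Let $\cY'$ be an irreducible component of the limit containing $\cY$. It has dimension $m+1$ and degree at most $d$. We have $\cY'\cap\cA^\circ\subset Z_\theta$ by closedness, and the image of $\cY'$ modulo $H_1$ is a curve.

Let $Y'\supset Y$ be a geometric component of its generic fiber, and put $H'=H+H_1$. Then $Y'$ lies in a coset of $H_1$ which meets $P+H$, so $Y'\subset E\cap(P+H')$. Inequality \eqref{e:dim} passes to the limit and gives $\dim H'\leq\dim Y'+1$. Since $P\notin E$, it follows that $Y'$ is a component of the divisor $E\cap(P+H')$.

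If its multiplicity were one, the inclusion in $Z_\theta$ would make $\Lie H$ tangent to $Y'$. By (St) we would get $P\in Y+H\subset Y'\subset E$, which is false. So $(H',Y')$ is a multiple pair. As there are finitely many cells, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tan}]
It suffices to treat one chart. For parameters $(E,p,\eta)$, consider the pairs $(\xi,t)\in\R^{2n}\times\Delta$ such that $\beta_p(t)+\eta+\xi\in[0,1]^{2n}$ and the local section with Betti coordinates $\beta_p+\eta+\xi$ has an isolated intersection with $\cE$ above $t$, of multiplicity at least $2$. The last condition says that the section is tangent to the Zariski tangent space of $\cE$, so these pairs form a definable family. For fixed $\xi$ the set of $t$ is discrete and definable, hence finite. By cell decomposition, the family is a finite union of graphs of analytic functions $t=t(\xi)$ over definable families of cells.

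Each point of $\Tan(P,E)\cap\Delta$ is of the form $t(\xi)$ with $\xi\in\Z^{2n}$ and $|\xi|\ll\|P\|$, if we take $\eta\in[0,1]^{2n}$ in \eqref{e:beta}. Cover these integer points by $O(\|P\|^\varepsilon)$ Nash pieces $X$, using Lemma \ref{l:PW}. If $t$ is constant on $X$, then $X$ accounts for a single point.

Otherwise fix an integer point $\xi_0\in X$, and consider the analytic map
\[
x\colon X\to\cA,\qquad x(\xi)=\Phi\big(t(\xi),\beta_P(t(\xi))+\xi\big).
\]
Every $\xi_1\in X$ near $\xi_0$ with $t(\xi_1)\neq t(\xi_0)$ is joined to $\xi_0$ by an analytic algebraic arc in $X$. Lemma \ref{l:arc}, applied to this arc translated by $-\xi_0$, shows that $x(\xi_1)\in\cY$ for some multiple pair $(H,Y)$. Such points $\xi_1$ fill a nonempty open set, and there are only countably many multiple pairs for $(P,E)$. By Baire's theorem and analytic continuation, $x(X)\subset\cY$ for one of them. By Lemma \ref{l:degree} we may assume that $\deg\cY\leq d$. For integer $\xi\in X$ we have $x(\xi)=\sigma_P(t(\xi))$, and so $t(\xi)\in\sigma_P^{-1}(\cY)$.
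\end{proof}

\section{Counting in the Mordell--Weil lattice and proof of Theorem \ref{t:A}}\label{s:count}

We now drop the assumption on $\End(A)$. We shall use van der Corput's estimate \cite{vdC}: a filled ellipse $\mathsf E\subset\R^2$ with arbitrary center, diameter $\rho$ and bounded ratio of axes satisfies
\begin{equation}\label{e:vdc}
\#(\mathsf E\cap\Z^2)=\operatorname{area}(\mathsf E)+O(1+\rho^{2/3}).
\end{equation}

\subsection{The nondegenerate case}

\begin{proposition}\label{p:count}
Let $r\geq1$, and let $\Lambda\subset A(K)$ be a free subgroup which maps isomorphically onto a subgroup of finite index of $\Gamma$. Assume:
\begin{enumerate}
\item[\rm(N)] no nonzero homomorphism from $A_{\bar K}$ to an abelian variety sends $\Lambda$ into the points of canonical height zero.
\end{enumerate}
Let $U$ be admissible, let $\sF$ be a nonempty bounded set of reduced ample divisors with the same Betti form, and put $q=\hh_{E,U}$ for $E\in\sF$. Then for $s\geq1$ the sets
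\[
\{P\in\Lambda:\nu_U(P,E)\leq s\text{ for some }E\in\sF\}\quad\text{and}\quad\{P\in\Lambda:q(P)\leq s\}
\]
have a symmetric difference of cardinality $O(s^{(r-1)/2})$.
\end{proposition}

\begin{proof}
Put $R=\sqrt s$. By Corollary \ref{c:LV}, all points of both sets satisfy $\|P\|\ll R$. Call a set of such points \emph{negligible} if it has $O(R^{r-1})$ elements. The points with $q(P)=s+O(R)$ form a negligible set. So do the points on a fixed proper algebraic subset of $\Lambda\otimes\R$.

\emph{Step 1: reduction to tangencies.} Fix $E\in\sF$. By Faltings' theorem \cite{Faltings}, $\Lambda\cap E$ lies in finitely many translates of proper abelian subvarieties. It is therefore negligible by (N). For $P\notin E$, Theorem \ref{t:B} gives $\nu_U(P,E)\leq q(P)+O(R)$. So the second set is contained in the first, up to a negligible set.

It remains to count the $P$ with $\nu_U(P,E)\leq s<q(P)$ for some $E\in\sF$. Both parts of Theorem \ref{t:B} give
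\begin{equation}\label{e:shell}
s<q(P)\leq s+O\big(R+\#\Tan(P,E)\big).
\end{equation}
All endomorphisms of $A$ are defined over $K'=K(A[3])$ \cite{Silverberg}, which is unramified above $B^\circ$. Tangencies lift to the corresponding cover of $B^\circ$. So we can bound them by Proposition \ref{p:tan} over $K'$, with $\varepsilon=1/3$. The $O(R^{1/3})$ single points are absorbed in \eqref{e:shell}.

\emph{Step 2: types of multiple pairs.} For an abelian variety $X$ over $K'$, let $\cM(X)$ be the quotient of $X(K')$ by the points of height zero, tensored with $\Q$. Let $(H,Y)$ be one of the pairs given by Proposition \ref{p:tan}. Put $H_0=\langle Y\rangle$, and choose $x\in Y$ of bounded degree and height by Lemma \ref{l:bounded}. The average $\bar x\in\cM(A)$ of the $K'$-conjugates of $x$ has bounded height and bounded denominator. Thus $(H_0,\bar x)$ lies in a finite set independent of $P$, $E$ and $s$. Moreover,
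\begin{equation}\label{e:coset}
P-\bar x\in\cM(H).
\end{equation}

If $H_0=H$, then \eqref{e:coset} and (N) place $P$ in one of finitely many affine hyperplanes. We discard these points. Otherwise $Y=x+H_0$, and $H/H_0$ is an elliptic curve. The \emph{type} of the pair consists of $H_0$, $\bar x$ and the isogeny class of $H/H_0$. There are finitely many types, and we fix one.

Choose an elliptic curve $C$ over $K'$ in this isogeny class such that $\cO=\End(C)$ is the maximal order of $\Bbbk=\cO\otimes\Q$. Put $e=[\Bbbk:\Q]\in\{1,2\}$. Fix an isogeny $A/H_0\to C^g\times A'$ with $\Hom(C,A')=0$. The image of $H$ in $A'$ is zero. So if $A'\neq0$, then \eqref{e:coset} and (N) again confine $P$ to a fixed hyperplane. We may thus assume that we have a surjection $\pi\colon A\to C^g$ whose kernel has identity component $H_0$. Here $g\geq2$, because $H\neq A$.

\emph{Step 3: pure tensors.} Consider the affine map
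\[
u\colon\Lambda\otimes\Q\to\cM(C^g)=\Bbbk^g\otimes_\Bbbk\cM(C),\qquad u(P)=\pi(P-\bar x).
\]
If $P$ has a pair of our type, then $u(P)$ is a pure tensor, by \eqref{e:coset} and because $\pi(H)$ is an elliptic curve. Purity is the vanishing of the $2\times2$ minors. So these points are negligible unless \emph{all} values of $u$ are pure, which we now assume.

The sum of any two nonzero values is then pure, so they have proportional left factors or proportional right factors. It follows that all nonzero values share their left factor, or all share their right factor. In the first case, a nonzero linear form killing the left factor gives a homomorphism $A\to C$ which contradicts (N). Hence
\[
u(P)=\mathbf a(P)\otimes Q
\]
for a fixed nonzero $Q\in\cM(C)$ and, after rescaling $Q$, an affine map $\mathbf a\colon\Lambda\to\cO^g$.

We claim that the linear part of $\mathbf a$ maps $\Lambda\otimes\Q$ onto $\Bbbk^g$. By (N) its image spans $\Bbbk^g$ over $\Bbbk$, which settles the case $e=1$. Let $e=2$ and $\lambda\in\Bbbk$. Consider the element of $\End(A_{K'})\otimes\Q$ which acts as $\lambda$ on the $C$-isotypic part of $A$ and as $0$ on the other isotypic parts. It is Galois invariant: the $C$-isotypic part is defined over $K$ since $j(C)\in\C$, and $\lambda$ acts on its Lie algebra by a complex scalar. So this element preserves $\Lambda\otimes\Q$, which is the span of $A(K)$ in $\cM(A)$. The image is therefore a $\Bbbk$-subspace, and the claim follows. In particular we may discard the points with $\mathbf a(P)=0$.

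\emph{Step 4: the contribution of one type.} Let $\fd\subset\cO$ be the ideal generated by the coordinates of $\mathbf a=\mathbf a(P)$, and put $\delta=[\cO:\fd]^{1/e}$. Then $1\leq\delta\leq|\mathbf a|\ll R$. The homomorphism $\mathbf a\colon C\to C^g$ has kernel $C[\fd]$, of order $\delta^2$. By \eqref{e:coset}, its image is $C'=\pi(H)$. So $H$ is determined by $P$ and the type. The isomorphism class of $C'\simeq C/C[\fd]$ depends only on the ideal class of $\fd$, and so lies in a finite set.

The point $Q'=\pi(P-x)\in C'(\bar K)$ has bounded degree, and it is nonzero because $u(P)\neq0$. Its canonical height for the product polarization of $C^g$ is $O(|\mathbf a|^2)$. That polarization has degree $|\mathbf a|^2/\delta^2$ on $C'$. Hence the height of $Q'$ relative to the origin of $C'$ is $O(\delta^2)$, and $Q'$ meets the zero section at $O(\delta^2)$ points. If $\sigma_P(b)\in\cY$ at a point $b$ of good reduction, then $Q'$ vanishes at some point above $b$. Therefore $\#\sigma_P^{-1}(\cY)\ll\delta^2$.

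There are $O(R^{1/3})$ pairs to consider. If $g=2$, only $O(1)$ of them have our type. Indeed, $Y$ then has codimension $2$ in $A$ and lies in
\[
Z=\{y\in E_{\bar K}:\Lie H\subset T_yE\}.
\]
A component of $Z$ of codimension one is $H$-invariant by (St), so it cannot contain $Y$, since $P\notin E$. Thus $Y$ is a component of $Z$. The number of components of $Z$ is bounded, because $Z$ varies in an algebraic family parametrized by $E$ and a Grassmannian.

Put $\kappa=1$ if $g=2$, and $\kappa=R^{1/3}$ otherwise. By \eqref{e:shell}, every point under consideration outside a negligible set satisfies, for one of the remaining types,
\begin{equation}\label{e:thin}
s<q(P)\leq s+O(\kappa\delta^2).
\end{equation}

\emph{Step 5: lattice points.} By Step 3 we can complete $\mathbf a$ to an injection $\Lambda\to\cO^g\times\Z^{r-eg}$ which extends to an isomorphism of real affine spaces. Fix $\fd$. We count the points of $\fd^g\times\Z^{r-eg}$ of norm $O(R)$ which satisfy \eqref{e:thin}. Fix all coordinates except $(a_1,a_2)$ if $e=1$, and except $a_1$ if $e=2$. This gives $O(R^{r-eg}(R/\delta)^{eg-2})$ real planes.

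In each plane, the points lie between two concentric homothetic ellipses of fixed shape and of diameter $O(R)$, whose areas differ by $O(\kappa\delta^2)$. Up to rotation, the lattice in the plane is $\delta$ times one of finitely many lattices. By \eqref{e:vdc}, each plane thus contains $O(\kappa+(R/\delta)^{2/3})=O(\kappa(R/\delta)^{2/3})$ points. The total number is
\[
\ll\kappa R^{r-4/3}\sum_{\fd:\ \delta\ll R}\delta^{4/3-eg}.
\]
There are $O(y^e)$ ideals with $\delta\leq y$. If $e(g-1)\geq2$, the sum is therefore bounded, and $\kappa\leq R^{1/3}$. Otherwise $e=1$ and $g=2$, so the sum is $O(R^{1/3})$ and $\kappa=1$. In both cases the total is $O(R^{r-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
Consider the abelian subvarieties $H\subset A_{\bar K}$ such that the image of $A(K)$ in $A/H$ consists of points of height zero. This class is stable under Galois conjugation and under identity components of intersections. So it has a smallest member $A_0$, which is defined over $K$. By Poincar\'e reducibility and the Lang--N\'eron theorem, the Mordell--Weil group of $A_0$ modulo its trace maps to $\Gamma$ with finite kernel and cokernel. Choose a free subgroup $\Lambda\subset A_0(K)$ which maps isomorphically onto a subgroup of finite index $J$ in $\Gamma$. By minimality of $A_0$, the pair $(A_0,\Lambda)$ satisfies (N).

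Choose $Q_1,\dots,Q_J\in A(K)$ such that each class of $\Gamma$ is represented by a unique $Q_j+P$ with $P\in\Lambda$. For $y\in Q_j+\Tr$ with $y+A_0\not\subset D$, let
\[
E_y=\big((D-y)\cap A_0\big)_{\rm red},
\]
and let $\sF_j$ be the set of these divisors on $A_0$. They are ample, since effective divisors on abelian varieties are nef. Above $B^\circ$, the intersections $(\cD-y)\cap\cA_0$ form an algebraic family parametrized by the trace. Hence $\sF_j$ is bounded, and these intersections contain a bounded number of fibers of $\cA_0$. Consequently
\[
\nu_U(y+P,D)=\nu_U(P,E_y)+O(1)\qquad(P\in\Lambda\setminus E_y).
\]
If $P\in E_y$ or $y+A_0\subset D$, then $\nu_U(y+P,D)=\infty$.

Normalize the volume on $\Lambda\otimes\R$ so that $\Lambda$ has covolume one, and define
\begin{equation}\label{e:constant}
c(U)=\sum_{j=1}^J\vol(\mathcal R_j),\qquad
\mathcal R_j=\bigcup_{E\in\sF_j}\{p\in\Lambda\otimes\R:\hh_{E,U}(p)\leq1\}.
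\end{equation}
Each $\mathcal R_j$ is a finite union of ellipsoids. Split $\sF_j$ according to the Betti form, and apply Proposition \ref{p:count} to $A_0$ with $s\pm O(1)$ in place of $s$. Up to $O(s^{(r-1)/2})$ exceptions, the class of $Q_j+P$ is counted by $N_U(s)$ if and only if $P\in\sqrt s\,\mathcal R_j$. This region contains $\vol(\mathcal R_j)s^{r/2}+O(s^{(r-1)/2})$ points of $\Lambda$, which proves \eqref{e:main}.

Since $A(K)\not\subset D$, some $\sF_j$ is nonempty, so $c(U)>0$. Finally, if every $K$-simple factor has positive rank, then $A_0=A$ and all $E_y$ have the Betti form $\omega_D$. As $J=\#\Gamma_{\rm tors}\cdot[\Gamma/\Gamma_{\rm tors}:\Lambda]$, formula \eqref{e:constant} gives the stated value. \qed

\appendix
\section{Ax--Schanuel for abelian logarithms}\label{s:AS}

We use the following consequence of Bakker--Tsimerman's Ax--Schanuel theorem for period torsors \cite[\S1.2]{BT}.

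\begin{theorem}[Bakker--Tsimerman]\label{t:BT}
Let $\mathbb V$ be an admissible graded-polarizable variation of integral mixed Hodge structures on a smooth irreducible variety $S$, with connected algebraic monodromy group $\mathbf G$. Let $\Pi$ be the matrix which compares a flat basis with an algebraic basis. Let $M\subset S$ be a Zariski dense germ of complex submanifold. Then the restrictions to $M$ of $\C(S)$ and of the entries of $\Pi$ generate a field of transcendence degree at least $\dim M+\dim\mathbf G$ over $\C$. Equality holds if $M$ is open in $S$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:AS}]
By analytic continuation we may shrink $M$. So we assume that $x=\exp z$ embeds $M$ in a smooth affine open subset $S$ of the Zariski closure of $x(M)$ in $\cA^\circ$. The tautological section of $\cA_S$ defines a $1$-motive, and hence an admissible variation
\[
0\to H_1(\cA_S/S)\to\mathbb V\to\Z(0)\to0.
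\]
Its period matrix consists of the full period matrix $\widetilde\Omega$ of $A$ and of a vector $\widetilde z\in H_1^{\rm dR}(A)$ which lifts $z\in\Lie A=H_1^{\rm dR}(A)/F^0$. Put $\widetilde F=K(\widetilde\Omega)\supset F$.

Since $S$ dominates $B$, the group $\mathbf G$ maps onto the connected monodromy group $\mathbf G_0$ of $\cA^\circ/B^\circ$, which is semisimple by Deligne's theorem. The kernel is a rational subspace $\mathbf U$ of $H_1$. At a very general point, $\mathbf G$ is normal in the Mumford--Tate group by Andr\'e's theorem \cite[Theorem 1]{Andre}. Hence so is $\mathbf U$, which is therefore a Hodge substructure. Thus $\mathbf U=H_1(G)$ for an abelian subvariety $G\subset A$. Theorem \ref{t:BT} gives $\trdeg_\C\widetilde F=1+\dim\mathbf G_0$, and then
\begin{equation}\label{e:AS}
\trdeg_{\widetilde F}\widetilde F(x,\widetilde z)\geq2\dim G+k-1.
\end{equation}

On $\mathbb V_\Q/H_1(G)$ the group $\mathbf G$ acts through $\mathbf G_0$. After a finite \'etale cover of $S$, this quotient therefore has a global flat section $\mathsf e$ lifting $1$. By the theorem of the fixed part \cite{SZ}, its invariants form a constant subvariation, and this subvariation surjects onto $\Q(0)$. So a nonzero multiple of $x\bmod G$ is a constant section of the fixed part of $A/G$. This proves (i).

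The connection has regular singularities, so $\mathsf e$ is an algebraic section. Any rational flat lift of $1$ differs from $\mathsf e$ by a rational combination of periods. It follows that $\widetilde z\bmod H_1^{\rm dR}(G)$ is algebraic over $\widetilde F(x)$. The kernel of
\[
H_1^{\rm dR}(A)\to\Lie A\oplus H_1^{\rm dR}(A/G)
\]
is $F^0H_1^{\rm dR}(G)$, of dimension $\dim G$. So $\widetilde z$ has transcendence degree at most $\dim G$ over $\widetilde F(x,z)$. With \eqref{e:AS} we obtain
\[
\trdeg_FF(x,z)\geq\trdeg_{\widetilde F}\widetilde F(x,z)\geq\dim G+k-1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).
\bibitem{BT} B. Bakker and J. Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.
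\bibitem{Buium} A. Buium, \emph{The abc theorem for abelian varieties}, Internat. Math. Res. Notices (1994).
\bibitem{vdC} J. G. van der Corput, \emph{\"Uber Gitterpunkte in der Ebene}, Math. Ann. 81 (1920).
\bibitem{CDMZ} P. Corvaja, J. Demeio, D. Masser and U. Zannier, \emph{On the torsion values for sections of an elliptic scheme}, arXiv:1909.01253.
\bibitem{Dolce} P. Dolce, \emph{Kobayashi length bounds on bordered surfaces and generalized integral points on abelian varieties}, arXiv:2603.24193.
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{vdDM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).
\bibitem{Faltings} G. Faltings, \emph{The general case of S. Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
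\bibitem{Gao} G. Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.
\bibitem{HS} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).
\bibitem{Kirby} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).
\bibitem{NW} J. Noguchi and J. Winkelmann, \emph{Bounds for curves in abelian varieties}, J. Reine Angew. Math. 572 (2004).
\bibitem{Parshin} A. N. Parshin, \emph{Finiteness theorems and hyperbolic manifolds}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. 162 (2013).
\bibitem{Phung} X. K. Phung, \emph{Generalized integral points on abelian varieties and the Geometric Lang--Vojta conjecture}, arXiv:1912.02932.
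\bibitem{Pila} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. 173 (2011).
\bibitem{Silverberg} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).
\bibitem{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).
\bibitem{UU} D. Ulmer and G. Urz\'ua, \emph{Transversality of sections on elliptic surfaces with applications to elliptic divisibility sequences and geography of surfaces}, arXiv:1908.02208.
\bibitem{XY} J. Xie and X. Yuan, \emph{Partial heights, entire curves, and the geometric Bombieri--Lang conjecture}, arXiv:2305.14789.
\end{thebibliography}

\end{document}
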